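# Finite strong retracts and strongly verbally closed groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all finite groups that are retracts of every overgroup satisfying the same identities. This answers a question of Klyachko, Miroshnichenko, and Olshanskii. We also determine which finite metabelian or supersoluble groups are strongly verbally closed, and prove that all finite primitive permutation groups are.

## 1. Introduction

Let $H$ be a subgroup of a group $G$. It is *verbally closed* in $G$ [MR14] if each element of $H$ that is a value of a word $w$ in $G$ is also a value of $w$ in $H$. A group is *strongly verbally closed* [Mazh18] if it is algebraically closed in every overgroup in which it is verbally closed. For finite groups this notion has a simple form [KMO23, Section 1]:

> *a finite group $H$ is strongly verbally closed if and only if it is a retract of every finite overgroup in which it is verbally closed; it suffices to consider overgroups from the variety $\operatorname{var}H$ generated by $H$.*

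Often the hypothesis of verbal closedness is superfluous. A group $H$ is a *strong retract* [KMO23] if it is a retract of all its overgroups from $\operatorname{var}H$. Klyachko, Miroshnichenko, and Olshanskii asked for a description of finite strong retracts [KMO23, Question 2], and the question was repeated in [D24].

A group is *monolithic* if it has a least nontrivial normal subgroup, called its *monolith*. The following finite groups were known to be strong retracts:

- groups with nonabelian monolith [KMO23];
- groups with a self-centralising normal Hall subgroup that is not a direct product of smaller normal subgroups [KMO23];
- symmetric and alternating groups [KK24].

Denissov [D24] found all nilpotent strong retracts; they are abelian. Karimova and Klyachko [KK24] observed that a finite monolithic group $H$ is a strong retract exactly when its monolith cannot be placed in the monolith of a larger finite overgroup from $\operatorname{var}H$. However, this variety may contain infinitely many monolithic groups, and the case $H=S_4$ in [KK24] relies on a classification specific to $\operatorname{var}S_4$.

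We answer the question in full. For monolithic groups the answer is as follows.

**Monolithic-group theorem.** *Let $H$ be a finite group with monolith $M$, and put $C=C_H(M)$ and $T=H/C$. Then $H$ is a strong retract if and only if either $M$ is nonabelian, or $C$ is abelian and is an injective module over the ring*
$$
\mathbb ZT\Big/\bigcap_{\theta\in\operatorname{Aut}T}\theta(\operatorname{Ann}C).
$$

For example, every finite group with a self-centralising minimal normal subgroup is a strong retract. Neither coprimality nor splitting is needed.

For an arbitrary finite group $H$, we construct in Section 3 a finite list of monolithic groups, called *standard*. Apart from sections of $H$, they are extensions of indecomposable injective modules by sections of $H$. Our main theorem says that

> *$H$ is a strong retract if and only if it is a direct product of maximal unobstructed standard groups.*

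Maximality and the absence of obstructions are conditions on homomorphisms between finitely many explicit finite groups. The theorem also finds all finite absolute retracts in any variety generated by a finite group.

The rest of the paper concerns strong verbal closedness itself. A finite group has this property if and only if all its directly indecomposable direct factors do (Section 2), and abelian groups always have it [Mazh18]. An element $h\in H$ is a *test element* (see [Tur96]) if every endomorphism of $H$ fixing $h$ is an automorphism.

**Test-element theorem.** *Let $H$ be a finite nonabelian directly indecomposable group.*

1. *If $H$ is strongly verbally closed, then it has trivial centre and contains a test element.*
2. *If the Sylow subgroups of $H$ are elementary abelian, then $H$ is strongly verbally closed if and only if it contains a test element.*
3. *If $H'$ is nilpotent (for instance, if $H$ is metabelian or supersoluble), then $H$ is strongly verbally closed if and only if its centre is trivial, its Sylow subgroups are abelian, and its socle contains a test element.*

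The third part includes the description of finite strongly verbally closed dihedral groups in [KMO23]. We also show that

- every finite primitive permutation group is strongly verbally closed;
- some finite groups without nontrivial abelian normal subgroups are not;
- recognising strong verbal closedness is coNP-hard, already for metabelian permutation groups of exponent 30.

We do not obtain a criterion of strong verbal closedness covering all finite groups, and the following remains open here.

**Question.** Is there an algorithm that decides whether a finite group is strongly verbally closed?

We use the following result of [KMO23, Section 3].

**Centre theorem.** *If $A$ is an abelian normal subgroup of a finite strongly verbally closed group $H$ and $L=C_H(A)$, then $L=Z(L)\times D$ for some normal subgroup $D$ of $H$. In particular, $Z(H)$ is a direct factor of $H$.*

A *section* is a quotient of a subgroup. We write $O_p(G)$ for the largest normal $p$-subgroup of $G$, $\Phi(G)$ for its Frattini subgroup, and $\mathbb Z_n$ for $\mathbb Z/n\mathbb Z$. "Indecomposable" means directly indecomposable.

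## 2. Direct products

Let $\mathcal V$ be a variety generated by a finite group. A group $K\in\mathcal V$ is an *absolute retract* of $\mathcal V$ if it is a retract of each of its overgroups in $\mathcal V$. Such a group is a strong retract, and so is strongly verbally closed.

For finite $K$ it suffices to consider finite overgroups. Indeed, $\mathcal V$ is locally finite, and a finite subgroup is a retract of a group as soon as it is a retract of all finitely generated intermediate subgroups [KMO23, Section 2, Proposition].

Any homomorphism $G\to K$ that is bijective on $K\le G$ gives a retraction after composition with an automorphism of $K$. We also need the following observation.

> $(*)$ *If $K$ is indecomposable and has trivial centre, then an epimorphism $G_1\times\dots\times G_n\to K$ is trivial on all factors but one.*

Indeed, the images of the factors commute and generate $K$. Each of them meets the product of the others in a central subgroup, so their product is direct.

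The second assertion of the next lemma is a special case of a theorem of Ouwehand [Ouw11, Theorem 4.2]. See [DK86] for related results on direct products.

**Direct-product lemma.**

1. *A finite group $K=K_1\times K_2$ is an absolute retract of $\mathcal V$ if and only if $K_1$ and $K_2$ are. The same holds for strong verbal closedness.*
2. *A nontrivial finite indecomposable absolute retract $K$ of $\mathcal V$ is monolithic.*

**Proof.** 1. Suppose that $K$ is an absolute retract and $K_1\le G\in\mathcal V$. A retraction $G\times K_2\to K$, followed by the projection to $K_1$, restricts to a retraction $G\to K_1$.

Conversely, suppose that both factors are absolute retracts and $K\le G\in\mathcal V$. Take a retraction $\rho_1\colon G\to K_1$ and put $K_2^*=K\cap\ker\rho_1$. Then $K=K_1\times K_2^*$ and $K_2^*\cong K_2$, so there is a retraction $\rho_2\colon G\to K_2^*$. The homomorphism $(\rho_1,\rho_2)\colon G\to K$ is injective on $K$, as required.

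The same arguments apply to strong verbal closedness. If $K_1$ is verbally closed in $G$, then $K_1\times K_2$ is verbally closed in $G\times K_2$. Also, a direct factor of a verbally closed subgroup is verbally closed.

2. By the centre theorem, $K$ is cyclic of prime-power order or has trivial centre. In the latter case, suppose that $M_1\ne M_2$ are minimal normal subgroups. Then $K$ embeds into $K/M_1\times K/M_2$ and is a retract of this product. By $(*)$, some $K/M_i$ maps onto $K$, which is impossible. ∎

## 3. Finite strong retracts

Fix a finite set $\mathcal S$ of finite groups that is closed, up to isomorphism, under taking sections. Let $\mathcal V=\operatorname{var}\mathcal S$. To study a group $H$, one takes the sections of $H$, or just the sections of the factors in some direct decomposition of $H$.

For $T\in\mathcal S$, let $\Sigma(T)$ be the finite set of all epimorphisms $\sigma\colon S\to T$ with $S\in\mathcal S$ and with abelian kernel. The kernel $D_\sigma$ is a $T$-module, and $\sigma$ defines a class $\xi_\sigma\in \mathrm H^2(T,D_\sigma)$. Consider the finite ring
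$$
\Lambda_T=\mathbb ZT\Big/\bigcap_{\sigma\in\Sigma(T)}\operatorname{Ann}D_\sigma .
$$

We call a group $K$ **standard** if one of the following holds.

- The group $K$ belongs to $\mathcal S$ and has a nonabelian monolith.
- There is an extension $1\to E\to K\to T\to1$, where $T\in\mathcal S$, the module $E$ is the injective hull over $\Lambda_T$ of a simple $\Lambda_T$-module on which $T$ acts faithfully, and the class of the extension has the form
$$
\sum_{\sigma\in\Sigma(T)}(f_\sigma)_*\,\xi_\sigma,\qquad f_\sigma\in\operatorname{Hom}_T(D_\sigma,E).
$$

There are finitely many standard groups, and all of them are finite and monolithic. In the second case $E$ is self-centralising, so the monolith is the socle of $E$, and its centraliser is $E$.

An embedding of monolithic groups is *essential* if it maps the monolith into the monolith. A standard group is **maximal** if it has no essential embedding into a standard group of larger order.

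Finally, let $K$ be a finite group whose monolith $M$ is an abelian $p$-group. An **obstruction** for $K$ is a pair $(S,\varphi)$ such that

- $S\in\mathcal S$, the monolith $N$ of $S$ is an abelian $p$-group, and $C_S(N)$ is nonabelian;
- $\varphi\colon K/M\to S/O_p(S)$ is a homomorphism, and the resulting $K$-module $N$ contains a copy of the $K$-module $M$.

Here $S/O_p(S)$ acts on $N$ because $O_p(S)$ centralises $N$. A monolithic group is **unobstructed** if it has no obstructions. In particular, groups with nonabelian monolith are unobstructed.

**Main theorem.** *A finite group is an absolute retract of $\mathcal V$ if and only if it is a direct product of maximal unobstructed standard groups.*

*In particular, a finite group $H$ is a strong retract if and only if it has such a decomposition for the set $\mathcal S$ of its sections.*

Thus $\mathcal V$ has only finitely many finite indecomposable absolute retracts, and they can be listed algorithmically. The proof takes four lemmas.

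**Lemma 1.** *Standard groups belong to $\mathcal V$.*

**Proof.** Only groups of the second kind need attention. Let $B\to T$ be the fibred product of all $\sigma\in\Sigma(T)$. Then $B\in\mathcal V$, and the kernel of $B\to T$ is $D=\bigoplus D_\sigma$.

The group $D\rtimes B$ is isomorphic to the fibred square $B\times_TB$. Hence its quotient $D\rtimes T$ belongs to $\mathcal V$, and so do all the groups $D^n\rtimes T$. Since $D$ is a faithful $\Lambda_T$-module, $\Lambda_T$ embeds into a finite power of $D$. Therefore the finite module $E$ is a section of some $D^n$, and $E\rtimes T\in\mathcal V$.

It follows that $E\rtimes B\le(E\rtimes T)\times B$ belongs to $\mathcal V$. The standard group defined by $f=\sum f_\sigma\colon D\to E$ is the quotient of $E\rtimes B$ by $\{f(d)^{-1}d\mid d\in D\}$. ∎

The next lemma is a form of the minimal-representation argument of Kovács and Newman [KoN66]; see also [Neu67, Chapter 5].

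**Lemma 2.** *Let $G\in\mathcal V$ be a finite group with monolith $L$. There are groups $S_1,\dots,S_n\in\mathcal S$ with monoliths $N_1,\dots,N_n$, a subdirect product $P\le S_1\times\dots\times S_n$, and an epimorphism $\pi\colon P\to G$ such that*

1. *each $N_i$ lies in $P$, and $\pi$ maps it isomorphically onto $L$;*
2. *if $L$ is a $p$-group, then so is $\ker\pi$.*

**Proof.** The group $G$ is a quotient of a subgroup $P$ of a finite direct product of groups from $\mathcal S$. Choose $P$ of least order. As $\mathcal S$ is closed under sections, $P$ is a subdirect product of monolithic groups $S_1,\dots,S_n\in\mathcal S$. Choose $n$ least possible.

Then $P\cap S_i$ is a nontrivial normal subgroup of $S_i$. So $N_i\le P$, and $N_i$ is a minimal normal subgroup of $P$. The group $P/N_i$ embeds into $S_i/N_i\times\prod_{j\ne i}S_j$, so the choice of $P$ gives $\pi(N_i)\ne1$. This proves the first assertion.

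No proper subgroup of $P$ maps onto $G$. Hence $\ker\pi\le\Phi(P)$ is nilpotent, and its projection to $S_i$ is a nilpotent normal subgroup. If $N_i$ is a $p$-group, this projection is a $p$-group too. ∎

**Embedding lemma.** *Let $K$ be an unobstructed monolithic group that is essentially embedded into a finite monolithic group $G\in\mathcal V$. Then $G$ embeds essentially into a standard group.*

**Proof.** Let $M\le L$ be the monoliths of $K$ and $G$, and apply Lemma 2. For every $i$, the subgroup $C_P(N_i)$ is the preimage of both $C_G(L)$ and $C_{S_i}(N_i)$. If $L$ is nonabelian, these two centralisers are trivial. Then $G\cong S_1$ is itself standard.

Now let $L$ be an abelian $p$-group, and put $T=G/C_G(L)$. We obtain epimorphisms $\sigma_i\colon S_i\to T$ with kernels $D_i=C_{S_i}(N_i)$, all inducing the same map $P\to T$. In particular, $T\in\mathcal S$.

Since $\ker\pi$ is a $p$-group, $G/O_p(G)\cong P/O_p(P)$. Also $M\le O_p(G)$. Hence there are homomorphisms
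$$
\varphi_i\colon K/M\longrightarrow G/O_p(G)\cong P/O_p(P)\longrightarrow S_i/O_p(S_i).
$$
The $K$-module $N_i$ defined by $\varphi_i$ is isomorphic to $L$, and so contains $M$. As $(S_i,\varphi_i)$ is not an obstruction, $D_i$ is abelian. Thus $\sigma_i\in\Sigma(T)$ for all $i$.

The kernel $A$ of $P\to T$ is a submodule of $\bigoplus D_i$. Therefore $\pi(A)=C_G(L)$ is an abelian group and a $\Lambda_T$-module. Its socle is $L$, because $G$ is monolithic. So there is an embedding $j\colon C_G(L)\to E$ into the injective hull of $L$ over $\Lambda_T$. By injectivity, $j\pi\colon A\to E$ extends to a homomorphism $\sum f_i\colon\bigoplus D_i\to E$.

Let $\eta\in \mathrm H^2(T,A)$ be the class of $P$. The inclusion $A\le\bigoplus D_i$ sends $\eta$ to $(\xi_{\sigma_i})_i$, and $\pi$ sends it to the class $\gamma$ of $G$. Consequently
$$
j_*\gamma=\sum_i(f_i)_*\,\xi_{\sigma_i}.
$$
After collecting terms with equal $\sigma_i$, we see that $j_*\gamma$ is the class of a standard group. The map $j$ extends to an embedding of $G$ into this group, and it sends $L$ onto the monolith. ∎

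It remains to show that obstructions do prevent retractions. The difficulty is that $K$ need not act on $C_S(N)$. We replace this centraliser by a section of $S^3$ on which $O_p(S)$ acts trivially. Similar subgroups of direct powers are used in commutator theory to construct large subdirectly irreducible algebras [FM87].

**Obstruction lemma.** *A finite monolithic absolute retract $K$ of $\mathcal V$ is unobstructed.*

**Proof.** We may assume that the monolith $M$ of $K$ is an abelian $p$-group. By the centre theorem, $C_K(M)=Z(C_K(M))\times D$ with $D$ normal in $K$. Since $D$ does not contain $M$, it is trivial. So $C_K(M)$ is abelian.

Suppose that $(S,\varphi)$ is an obstruction. Let $N$ be the monolith of $S$, and put $O=O_p(S)$. Choose normal subgroups $A,B$ of $S$, contained in $C_S(N)$, such that $[A,B]\ne1$ and $|A|\,|B|$ is least possible. Then $N\le[A,B]$.

The equality $[A,O]=A$ would give $A\le O$, and then $A=1$ by the nilpotency of $O$. Thus $[A,O]<A$, and likewise $[B,O]<B$. By minimality,
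$$
[[A,O],B]=[A,[B,O]]=1. \tag{1}
$$

Consider the following subgroups of $S^3$:
$$
Y_0=\langle (a,a,1),\,(b,1,b)\mid a\in A,\ b\in B\rangle,
$$
$$
W_A=\{(a,a,1)\mid a\in[A,O]\},\qquad W_B=\{(b,1,b)\mid b\in[B,O]\}.
$$
They are invariant under diagonal conjugation by $S$. By (1), $W_A$ and $W_B$ are normal in $Y_0$. Put $Y=Y_0/W_AW_B$.

The group $O$ acts trivially on the generators of $Y$, so $S/O$ acts on $Y$. The map $ys\mapsto(y\cdot(s,s,s),\,s)$ embeds $Y_0\rtimes S$ into $S^4$. Hence its quotient $Y\rtimes(S/O)$ belongs to $\mathcal V$. Let $K$ act on $Y$ through $\varphi$. Then
$$
Y\rtimes K\le\bigl(Y\rtimes(S/O)\bigr)\times K
$$
also belongs to $\mathcal V$.

We have $[(a,a,1),(b,1,b)]=([a,b],1,1)$, so $N\times1\times1\le Y_0'$. This subgroup is central in $Y_0$, because $A$ and $B$ centralise $N$. It meets $W_AW_B$ trivially, because elements of $W_AW_B$ have the form $(ab,a,b)$. The definition of an obstruction now gives a $K$-equivariant embedding
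$$
\mu\colon M\to Z(Y)\cap Y'.
$$

Since $M$ acts trivially on $Y$, the set $\Delta=\{\mu(m)^{-1}m\mid m\in M\}$ is a normal subgroup of $Y\rtimes K$, and $\Delta\cap K=1$. So $K$ is a subgroup of $G=(Y\rtimes K)/\Delta\in\mathcal V$.

The image of $Y$ in $G$ centralises $M$, and its commutator subgroup contains $M$. A retraction $G\to K$ must send this image into the abelian group $C_K(M)$. It therefore kills $M$, a contradiction. ∎

**Proof of the main theorem.** By the direct-product lemma, it suffices to show that a finite monolithic group $K$ is an absolute retract if and only if it is a maximal unobstructed standard group.

As in [KK24], a group $K\in\mathcal V$ with monolith $M$ is an absolute retract if and only if it has no essential embedding into a larger finite monolithic group from $\mathcal V$. Indeed, for such an embedding the kernel of a retraction would contain $M$. Conversely, given a finite overgroup $G\in\mathcal V$, choose a normal subgroup $R$ maximal subject to $R\cap K=1$. Then $G/R$ is monolithic and $K\to G/R$ is essential. If this embedding is onto, we get a retraction.

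Suppose that $K$ is an absolute retract. It is unobstructed by the obstruction lemma. The embedding lemma with $G=K$ embeds it essentially into a standard group. Standard groups lie in $\mathcal V$ by Lemma 1, so every such embedding is onto. Thus $K$ is standard and maximal.

Conversely, let $K$ be a maximal unobstructed standard group. Then $K\in\mathcal V$. If $K\le G$ is essential and $G\in\mathcal V$ is finite, the embedding lemma gives essential embeddings $K\le G\le G^*$ with $G^*$ standard. Maximality yields $K=G=G^*$. ∎

**Examples.** Let $\mathcal S$ consist of the sections of $S_3$ and $\mathbb Z_9$. The standard groups are $\mathbb Z_2$, $\mathbb Z_9$, and $S_3$, and all are maximal and unobstructed. So $S_3\times\mathbb Z_9$ is a strong retract. The group $S_3\times\mathbb Z_3$ is not, because $\mathbb Z_3$ embeds essentially into $S_3$.

For the sections of the quaternion group $Q_8$, the only standard group is $\mathbb Z_4$. It is maximal, but is obstructed by $Q_8$. So $\operatorname{var}Q_8$ has no nontrivial finite absolute retracts.

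## 4. Monolithic groups

**Proof of the monolithic-group theorem.** Let $\mathcal S$ be the set of sections of $H$. If $M$ is nonabelian, then $H$ is standard and unobstructed. It is also maximal, since a standard group whose monolith contains $M$ must belong to $\mathcal S$.

Let $M$ be an abelian $p$-group. A standard group with abelian monolith has an abelian centraliser of the monolith. So we may assume that $C$ is abelian. It is then a $p$-group, as $H$ is monolithic. We claim the following.

> $(**)$ *Let $B\trianglelefteq A\le H$, and let $\sigma\colon A/B\to T_1$ be an epimorphism, where $O_p(T_1)=1$ and $|T_1|\ge|T|$. Then $AC=H$, $B\le C$, and $\ker\sigma=(A\cap C)/B$.*

Indeed, the image of $A\cap C$ in $T_1$ is a normal $p$-subgroup, so it is trivial. Thus $T_1$ is a quotient of $A/(A\cap C)\le T$, and the claim follows by comparing orders.

A group with a faithful simple module in characteristic $p$ has no nontrivial normal $p$-subgroups. So $(**)$ applies to each $\sigma\in\Sigma(T)$. It shows that $D_\sigma$ is a section of the module $C$ twisted by an automorphism of $T$. All these twists of $C$ occur among the $D_\sigma$, so $\Lambda_T$ is the ring in the statement. If $H$ is a strong retract, then it is standard, and $C$ is injective over this ring.

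Conversely, let $C$ be injective over $\Lambda_T$. It is then the injective hull of its socle $M$, and $H$ is standard.

Suppose that $(S,\varphi)$ is an obstruction, and let $N$ be the monolith of $S$. The image of $H$ in $T_1=S/C_S(N)$ acts on a copy of $M$ as $T$, so $|T_1|\ge|T|$. By $(**)$, $C_S(N)$ is abelian, a contradiction.

Finally, let $H$ be essential in a standard group $G$. If $G$ has nonabelian monolith, then $G\in\mathcal S$, so $|G|\le|H|$. Otherwise $G$ is an extension of a module $E$ by some $T_1\in\mathcal S$. The group $E$ centralises $M$, so $H\cap E\le C$ and $|T_1|\ge|T|$. Applying $(**)$ to the identity map of the section $T_1$, we get $|T_1|=|T|$.

Hence $G=HE$, $H\cap E=C$, and $T_1$ is identified with $T$. The injective submodule $C$ is a direct summand of the indecomposable $\Lambda_T$-module $E$. So $E=C$ and $G=H$. Thus $H$ is maximal, and the main theorem applies. ∎

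**Corollary.** *A finite monolithic group is a strong retract in each of the following cases:*

- *its monolith is self-centralising;*
- *the centraliser $C$ of its monolith is abelian and is injective over $\mathbb Z_{p^k}[T]$ for some prime power $p^k$.*

**Proof.** In the first case $\Lambda_T$ has a faithful semisimple module, so it is a semisimple ring. In the second case $\Lambda_T$ is a quotient of $\mathbb Z_{p^k}[T]$, and injectivity passes to it. ∎

The first case includes $S_4$. The second includes the coprime case of [KMO23], where $C$ is homocyclic.

**Example.** The automorphisms of $T$ cannot be omitted from the theorem. Let $T=\mathrm{SL}_2(3)$. The reduction map $\mathrm{GL}_2(\mathbb Z_9)\to\mathrm{GL}_2(3)$ splits, which gives an action of $T$ on $C=\mathbb Z_9^2$. Every automorphism of $T$ is induced by $\mathrm{GL}_2(3)$, so all twists of $C$ are isomorphic. Hence $\Lambda_T$ is the full matrix ring $\mathrm M_2(\mathbb Z_9)$, and $C\rtimes T$ is a strong retract.

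Now multiply the action by an epimorphism $\lambda\colon T\to\{1,4,7\}\subset\mathbb Z_9^*$, obtaining a module $C_\lambda$. Its annihilator quotient is still $\mathrm M_2(\mathbb Z_9)$, over which it is injective. An outer automorphism twists $C_\lambda$ into $C_{\lambda^{-1}}$.

These two modules have isomorphic simple socles. They are not isomorphic, since their determinants are $\lambda^2$ and $\lambda^{-2}$. So an isomorphism of the socles does not extend to a homomorphism $C_{\lambda^{-1}}\to C_\lambda$. Thus $C_\lambda$ is not injective over the new ring $\Lambda_T$, and $C_\lambda\rtimes T$ is not a strong retract.

## 5. Test elements and primitive groups

The first lemma shows that, in an indecomposable group, a single right-hand side of an equation has to serve for all overgroups.

**One-element lemma.** *Let $H$ be a finite nonabelian indecomposable strongly verbally closed group. Then $Z(H)=1$, and some $h\in H$ has the following property.*

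> *If $f\colon H\to G$ is a homomorphism to a finite group, and every word taking the value $f(h)$ in $G$ takes the value $h$ in $H$, then $f$ has a left inverse.*

*Any such $h$ is a test element.*

**Proof.** The centre is trivial by the centre theorem. Suppose that for each $h\in H$ there is a counterexample $f_h\colon H\to G_h$. Embed $H$ into a finite simple group $X$ of larger order. Together with the maps $f_h$, this embeds $H$ into $X\times\prod_hG_h$.

A word taking the value $h$ in this product takes the value $f_h(h)$ in $G_h$, and hence the value $h$ in $H$. So $H$ is verbally closed, and there is a retraction onto $H$. It kills $X$ and, by $(*)$, all the factors $G_h$ but one. On the remaining factor it is a left inverse of $f_h$, a contradiction.

Finally, an endomorphism $f$ of $H$ fixing $h$ satisfies the hypothesis of the property, so it is injective. ∎

This proves the first part of the test-element theorem.

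**Example.** Let $H\le S_5^5$ consist of the tuples whose five coordinates have the same parity. Its minimal normal subgroups are the five copies of $A_5$. An odd tuple centralises none of them, so $H$ is indecomposable.

The group $S_5$ has at most four conjugacy classes of each parity. So for any $h\in H$ we have $h_j=s^{-1}h_is$ for some $i\ne j$ and $s\in S_5$. Replacing the coordinate $x_j$ by $s^{-1}x_is$ is a noninjective endomorphism fixing $h$. Thus $H$ is not strongly verbally closed, although it has no nontrivial abelian normal subgroups.

For the positive results we use Frattini covers.

**Frattini-cover lemma.** *Let $H$ be verbally closed in a finite group $G\in\operatorname{var}H$. There are a finite group $P\in\operatorname{var}H$ and an epimorphism $\pi\colon P\to G$ with $\ker\pi\le\Phi(P)$ and with the following property. For every $w\in\pi^{-1}(H)$, some homomorphism $\alpha\colon P\to H$ satisfies $\alpha(w)=\pi(w)$.*

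**Proof.** Let $\pi\colon F\to G$ be an epimorphism from a free group of finite rank in $\operatorname{var}H$. Let $P$ be a minimal subgroup of $F$ mapping onto $G$. Then $P\cap\ker\pi\le\Phi(P)$.

An element $w\in P$ is represented by a word in the free generators, and this word takes the value $\pi(w)$ in $G$. If $\pi(w)\in H$, it takes this value in $H$ too. This gives a homomorphism $F\to H$, which we restrict to $P$. ∎

**Proof of the second part of the test-element theorem.** Only sufficiency remains. Let $h$ be a test element, and let $H$ be verbally closed in a finite group $G\in\operatorname{var}H$.

The group $P$ from the last lemma has elementary abelian Sylow subgroups, since this property passes to sections and finite direct products. By Gaschütz's theorem [Hup67, I.17.4], an abelian normal $p$-subgroup that is complemented in a Sylow $p$-subgroup is complemented in the whole group. So every abelian minimal normal subgroup of $P$ has a complement, and $\Phi(P)=1$.

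Thus $P=G$, and some homomorphism $G\to H$ fixes $h$. Its restriction to $H$ is an automorphism. ∎

**Primitive-group theorem.** *Every finite primitive permutation group $H$ is strongly verbally closed.*

**Proof.** Let $H\ne1$. We have $\Phi(H)=1$, and there are two possibilities [DM96, Theorem 4.3B]. In the first, $H$ has a monolith that is nonabelian or self-centralising, and $H$ is a strong retract by Section 4. In the second, $H$ has exactly two minimal normal subgroups $M_1\cong M_2$. They are nonabelian, and $M=M_1\times M_2$ has trivial centraliser.

In the second case, choose nonidentity elements $h_i\in M_i$ of different orders, and put $h=h_1h_2$. Let $H$ be verbally closed in a finite group $G\in\operatorname{var}H$. Take $\pi\colon P\to G$ from the Frattini-cover lemma, and put $R=\ker\pi$ and $Q=\pi^{-1}(H)$.

Let $N$ be the last term of the derived series of $\pi^{-1}(M)$. Then $\pi(N)=M$. Choose $w\in N$ with $\pi(w)=h$, and $\alpha\colon P\to H$ with $\alpha(w)=h$.

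The normal closure of $w$ in $Q$ maps onto $M$. Since $R$ is nilpotent and $N$ is perfect, this normal closure is $N$. Hence $\alpha(N)\le M$.

Write $\alpha_i,\pi_i\colon N\to M_i$ for the components of $\alpha$ and $\pi$. The subgroup $\ker\alpha_i$ is normal in $Q$, and $N/\ker\alpha_i$ is a nontrivial perfect group. As $R$ is nilpotent, $\pi(\ker\alpha_i)\ne M$. Therefore $\ker\alpha_i\le\ker\pi_j$ for some $j$.

Since $|M_i|=|M_j|$, these two kernels are equal. The elements $h_i=\alpha_i(w)$ and $h_j=\pi_j(w)$ then have the same order, so $j=i$. We conclude that $N\cap\ker\alpha=N\cap R$.

Consequently $\pi(Q\cap\ker\alpha)$ centralises $M$, and so $Q\cap\ker\alpha\le R$. Comparing orders gives $\alpha(Q)=H$. In particular, $\alpha$ is onto, and $\alpha(R)\le\Phi(H)=1$. Thus $\alpha$ induces a homomorphism $G\to H$ that is bijective on $H$. ∎

## 6. Metabelian and supersoluble groups

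Let $G$ be a finite metabelian group with abelian Sylow subgroups. We use the following facts.

- We have $G=G'\rtimes U$ with $U$ abelian [Hup67, VI.14].
- The group $G$ acts on the $p$-part of $G'$ through an abelian $p'$-group. Hence $G'=\bigoplus_\psi G'_\psi$, where $\psi$ runs over the simple $G/G'$-modules and all composition factors of $G'_\psi$ are isomorphic to $\psi$. An element acting trivially on $\psi$ acts trivially on $G'_\psi$.
- If $\psi$ has characteristic $p$, then $G$ acts on $G'_\psi$ by scalars from a discrete valuation ring $\mathcal O_\psi$ with maximal ideal $(p)$. This ring is the component corresponding to $\psi$ of the $p$-adic group ring of the cyclic $p'$-group $G/C_G(\psi)$.

We write these modules additively. If $Z(G)=1$, then $U$ acts faithfully on $G'$, and the socle of $G$ consists of the elements of $G'$ of square-free order.

**Proof of the third part of the test-element theorem.**

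*Necessity.* Let $H$ be strongly verbally closed. We know that $Z(H)=1$. Fix a prime $p$. Let $A$ be the product of the minimal normal $p$-subgroups of $H$, and put $L=C_H(A)$.

The nilpotent normal subgroup $H'$ centralises $A$. So $H/L$ is an abelian group acting faithfully on the semisimple module $A$, and its order is prime to $p$.

By the centre theorem, $L=Z(L)\times D$ with $D$ normal in $H$. Since $D\cap A=1$, we have $O_p(D)=1$, and the nilpotent group $D'$ is a $p'$-group. Thus the Sylow $p$-subgroups of $D$, of $L$, and of $H$ are abelian. As $p$ was arbitrary, $H'$ is abelian too.

Put $C=H'$, and take $h$ from the one-element lemma. We show that $h$ lies in the socle. Note first that

> *there is no nontrivial normal subgroup $M$ such that every element of $hM$ is an automorphic image of $h$.*

Otherwise a word taking the value $hM$ in $H/M$ would take the value $h$ in $H$, whereas $H\to H/M$ has no left inverse.

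If $h$ acts nontrivially on a minimal normal subgroup $M$, then $[M,h]=M$, because $H/C$ is abelian. All elements of $hM$ are then conjugate to $h$, which is impossible. So $h$ centralises the socle, hence centralises $C$, and hence lies in $C$. Write $h=\sum h_\chi$ with $h_\chi\in C_\chi$.

Suppose that $ph_\chi\ne0$ for some $\chi$ of characteristic $p$. Put $M=\mathcal O_\chi\,ph_\chi$. Multiplication of $C_\chi$ by a unit $1+pa$ extends to an automorphism of $H$ that fixes the other components and a complement of $C$. These automorphisms send $h$ to all elements of $h+M$, again a contradiction. So the test element $h$ lies in the socle.

*Sufficiency.* Now $H=C\rtimes T$, where $C=H'$ is abelian and $T$ acts faithfully on $C$. Let $h=\sum h_\chi$ be a test element in the socle. If $C_\chi\ne0$, then $h_\chi\ne0$, since otherwise the endomorphism killing $C_\chi$ would fix $h$.

Let $H$ be verbally closed in a finite group $G\in\operatorname{var}H$. Take $\pi\colon P\to G$ from the Frattini-cover lemma. Both $P$ and $G$ are metabelian with abelian Sylow subgroups. It suffices to construct a homomorphism $G\to H$ fixing $h$.

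Decompose $h\in G'$ as $h=\sum_{\psi\in\Psi}h^\psi$, where $0\ne h^\psi\in G'_\psi$. Each $h^\psi$ has prime order $p$, depending on $\psi$. Let $j_\psi$ be the greatest integer $j$ with $h^\psi\in p^jG'_\psi$.

Regard $\psi$ as a $P$-module. Then $\pi(P'_\psi)=G'_\psi$, so we can lift $h^\psi$ to an element $w_\psi\in p^{j_\psi}P'_\psi$. Put $w=\sum w_\psi$, and choose $\alpha\colon P\to H$ with $\alpha(w)=h$. Let $\bar\alpha\colon P\to T$ be the induced map, through which $P$ acts on $C$.

Fix $\chi$ with $C_\chi\ne0$. The component $\alpha_\chi\colon P'\to C_\chi$ of $\alpha$ is a homomorphism of $P$-modules. Since $P$ acts on $C_\chi$ by scalars, all composition factors of this $P$-module are isomorphic to one simple module $\psi=\psi(\chi)$. As $\alpha_\chi(w)=h_\chi\ne0$, we obtain
$$
\psi\in\Psi\qquad\text{and}\qquad h_\chi=\alpha_\chi(w_\psi)\in p^{j_\psi}C_\chi. \tag{2}
$$

In particular, $\ker\pi$ acts trivially on $\psi$, and therefore on $C_\chi$. This holds for every $\chi$, and $T$ acts faithfully on $C$. Hence $\bar\alpha=\tau\pi$ for a homomorphism $\tau\colon G\to T$. Through $\tau$, each $C_\chi$ becomes a module over $\mathcal O_{\psi(\chi)}$.

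Again fix $\chi$, and put $\psi=\psi(\chi)$ and $j=j_\psi$. Decompose $G'_\psi$ into cyclic $\mathcal O_\psi$-modules. The element $h^\psi$ has order $p$ and height $j$, so it has a nonzero component in a summand of length $j+1$. Write this component as $p^jg$, where $g$ generates the summand.

By (2), $h_\chi=p^jc$ for some $c\in C_\chi$, and $p^{j+1}c=0$. Projecting $G'$ onto the summand and sending $g$ to $c$ gives a $G$-module homomorphism $f_\chi\colon G'\to C_\chi$ with $f_\chi(h)=h_\chi$.

Put $f=\sum f_\chi$ and write $G=G'\rtimes U$. Then $xu\mapsto f(x)\tau(u)$, for $x\in G'$ and $u\in U$, is a homomorphism $G\to H$ fixing $h$. ∎

For odd $n>1$, a generator of the cyclic socle of the dihedral group of order $2n$ is a test element, and the dihedral group of order $4n$ is the direct product of this group with $\mathbb Z_2$. Dihedral groups of order divisible by eight have nonabelian Sylow subgroups. So we recover the finite case of the dihedral-group theorem of [KMO23].

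The last example shows how much information the test-element condition can carry. A finite graph is a *core* if all its endomorphisms are automorphisms.

**Example.** Let $\Gamma=(V,E)$ be a finite connected simple graph, and put $T=\{\pm1\}^V$. Define characters of $T$ by $\chi_v(t)=t_v$ for vertices and $\chi_{uv}=\chi_u\chi_v$ for edges. Let
$$
H_\Gamma=(\mathbb Z_3^V\oplus\mathbb Z_5^E)\rtimes T,
$$
where $T$ acts on each coordinate by the corresponding character. We claim that

> *$H_\Gamma$ is strongly verbally closed if and only if $\Gamma$ is a core.*

The centre of $H_\Gamma$ is trivial, and its minimal normal subgroups are the coordinate lines. In a nontrivial direct decomposition, each factor would act nontrivially on some vertex line, and so would contain it. By connectedness, some edge would join vertices whose lines lie in different factors. Both factors would then act nontrivially on the line of this edge, which is impossible. So $H_\Gamma$ is indecomposable.

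A test element in the socle must have all coordinates nonzero. Up to an automorphism, the only candidate is $h=(1,\dots,1)$.

Let an endomorphism $\varepsilon$ fix $h$ and induce $\sigma\colon T\to T$. For each vertex or edge $x$, the $x$th coordinate of $\varepsilon$ on the socle is a nonzero functional that is equivariant for $\chi_x\sigma$. Therefore $\chi_x\sigma=\chi_{g(x)}$ for a vertex or an edge $g(x)$, respectively. Since $\varepsilon$ fixes $h$, this functional is the $g(x)$th coordinate.

The relations $\chi_{uv}=\chi_u\chi_v$ show that $g$ is an endomorphism of $\Gamma$. Every endomorphism $g$ of $\Gamma$ arises in this way, and $\varepsilon$ is injective exactly when $g$ is an automorphism. The claim now follows from the test-element theorem.

Recognising cores is coNP-complete [HN92]. Adding a vertex adjacent to all others makes a graph connected and does not change whether it is a core. The group $H_\Gamma$ has a faithful permutation representation of degree $3|V|+5|E|$. Hence recognising strong verbal closedness is coNP-hard for metabelian groups of exponent 30 given by generating permutations.
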